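\documentclass[a4paper,10pt]{article}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\nn}{{\mathbb{N}}}
\newcommand{\torus}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\debar}{\overline{\partial}}
\newcommand{\dirac}{\underline{\partial}}
\newcommand{\Span}{\operatorname{Span}}

\title{{\bf The manifold Fueter-Sce phenomenon\\ as a consequence of the Leibniz rule}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ghiloni and Stoppato proved that a suitable composition of powers of Laplacians maps strongly $T$-regular functions, over any associative $*$-algebra, to strongly $T_\sigma$-regular functions with the same multi-axial symmetry. Their theorem contains those of Fueter, of Sce and of Xu and Sabadini.

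We give a short, self-contained proof in full generality. Each step of the process comes down to a comparison of two expressions for $\Delta^n(yb)$, where $y$ is a vector variable: one follows from a parity argument, the other from the Leibniz rule. The intermediate iterates of the Laplacian are never computed. As a complement, we show that the whole composition is a constant multiple of a power of a single Laplacian.
\end{abstract}


\section{Introduction}\label{sec:introduction}

This work gives a short proof of the multi-step Fueter-Sce theorem of Ghiloni and Stoppato~\cite{manifold}. The proof keeps the full scope of the theorem: any associative $*$-algebra, any hypercomplex subspace, any number of steps and any symmetric domain. It needs no formula for the iterates of the Laplacian, and it borrows no result from hypercomplex function theory. We begin with some context.

Fueter~\cite{fueter} observed that the Laplacian turns certain quaternionic functions, now called slice-regular~\cite{gentilistruppa}, into solutions of the Cauchy-Riemann-Fueter equation. Sce~\cite{sce} showed that $\Delta^n$ plays the same role for paravectors in $C\ell(0,2n+1)$, and Qian~\cite{qian} treated the remaining Clifford algebras by means of fractional powers. Eelbode~\cite{eelbode} found a biaxial version, while Xu and Sabadini~\cite{xs} extended Sce's theorem to generalized partial-slice monogenic functions; see~\cite{hsxalternative,hsxqian} for recent developments. The theory of $T$-regular functions~\cite{unifiednotion,unifiedtheory} places the function classes involved on a common scale, indexed by lists of steps $T=(t_0,\ldots,t_\tau)$. Setting $T_h:=(t_h,\ldots,t_\tau)$, the main result of~\cite{manifold} and its corollary read as follows.

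\begin{theorem}[{\cite[Theorem 1.2]{manifold}}]\label{thm:main}
Let $\sigma\in\{1,\ldots,\tau\}$ and suppose that $t_h-t_{h-1}=2n_h+1$, with $n_h\in\nn$, for $h=1,\ldots,\sigma$. If $f$ is strongly $T$-regular, then its $\sigma$-th Fueter transform
\[\Delta_{T_\sigma}^{n_\sigma}\cdots\Delta_{T_2}^{n_2}\Delta_{T_1}^{n_1}f\]
is well defined, it is strongly $T_\sigma$-regular, and it is a $T$-function with real analytic stem.
\end{theorem}

\begin{corollary}\label{cor:monogenic}
If all the differences $t_h-t_{h-1}$ are odd, then the $\tau$-th Fueter transform of a strongly $T$-regular function is a monogenic $T$-function.
\end{corollary}

The proof in~\cite[\S\S4--7]{manifold} finds every iterate $\Delta_{T_1}^kf$ explicitly, in terms of the coefficients of the reverse Bessel polynomials, and then checks regularity through recurrences among these coefficients. For $\tau=1$, the proofs in~\cite{pqs,xs} also follow the iterates one by one, using identities for radial differential operators. Perotti~\cite{trees} has since proved a related theorem over alternative $*$-algebras, with a power of the Euclidean Laplacian in place of the operators $\Delta_{T_h}$. His proof builds on the theory of Dunkl-regular functions developed in~\cite{binosiperotti}.

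Our argument is the following. On a suitable subspace, write $f=a+yb$, where $y$ is a vector variable in $2n+1$ dimensions and $a,b$ are even in $y$. Let $\dirac$ be the Dirac operator in $y$. Regularity of $f$ gives $\debar f=-2nb$. Applying the conjugate operator and keeping the odd part, we get $\Delta(yb)=2n\,\dirac b$. On the other hand, the Leibniz rule gives
\[\Delta^n(yb)=y\,\Delta^nb+2n\,\Delta^{n-1}\dirac b\,.\]
Hence $\Delta^nb=0$, that is, $\debar\Delta^nf=0$.

Several ingredients have precedents. For slice-regular functions, the identity $\debar f=-2nb$ and the reduction of Sce's theorem to $\Delta^nb=0$ appear in Perotti's works~\cite{harmonicity,perotticr}, where $\Delta^nb=0$ is reached by computing the successive iterates; see~\cite{almansi} for the partial-slice case. Those works, like~\cite{unifiedtheory,manifold}, use squared radii as variables, a device going back to Whitney~\cite{whitney}. The commutation rule between $\Delta$ and $y$ is standard in Clifford analysis. A scalar analog of our key step is the classical polyharmonicity of the solutions of Weinstein's equation with negative even parameter, cf.~\cite{weinstein}. What we have not found in the literature is the direct passage from $\debar f=-2nb$ to $\Delta^nb=0$ described above.

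Section~\ref{sec:preliminaries} contains the definitions. Section~\ref{sec:normalform} puts $T$-functions into a normal form, which settles all questions of smoothness and symmetry. Section~\ref{sec:FueterSce} carries out the argument above and completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:explicit} is a complement, which relates the Fueter transforms to the map studied in~\cite{trees}.


\section{Preliminaries}\label{sec:preliminaries}

The notions in this section come from~\cite{unifiednotion,unifiedtheory,manifold}.

\begin{assumption}
Let $A$ be a finite-dimensional associative real $*$-algebra and let $V$ be a hypercomplex subspace of $A$, with hypercomplex basis $(v_0,v_1,\ldots,v_N)$. All we use of this assumption is that
\[v_0=1,\qquad v_i^2=-1,\qquad v_iv_k=-v_kv_i\qquad(1\leq i,k\leq N,\ i\neq k)\,.\]
We give $V$ the scalar product for which this basis is orthonormal. All functions take values in $A$.
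\end{assumption}

In $\Span(v_1,\ldots,v_N)$, orthogonal vectors anticommute and every $y$ satisfies $y^2=-\Vert y\Vert^2$. If $Y$ is a subspace of $\Span(v_1,\ldots,v_N)$, with orthonormal basis $(u_i)$ and coordinates $(y_i)$, its Dirac operator
\[\dirac_Y\phi:=\sum_iu_i\,\partial_{y_i}\phi\]
does not depend on the basis. On $W=\rr\oplus Y$ we have the Euclidean Laplacian $\Delta_W$ and the operators
\[\debar_W:=\partial_{x_0}+\dirac_Y\,,\qquad\partial_W:=\partial_{x_0}-\dirac_Y\,,\qquad\text{with}\quad\partial_W\debar_W=\debar_W\partial_W=\Delta_W\,.\]
Solutions of $\debar_V\phi=0$ are called \emph{monogenic}.

Fix a \emph{list of steps} $T=(t_0,\ldots,t_\tau)$, with $0\leq t_0<\ldots<t_\tau=N$. It splits $V$ into the blocks
\[V_0:=\Span(v_0,\ldots,v_{t_0})\,,\qquad V_j:=\Span(v_{t_{j-1}+1},\ldots,v_{t_j})\quad(1\leq j\leq\tau)\,.\]
For $j\geq1$, let $m_j:=\dim V_j=t_j-t_{j-1}$. We write $x=x^0+\ldots+x^\tau$ with $x^j\in V_j$; these superscripts are labels, not exponents. Let $\torus$ be the set of tuples $J=(J_1,\ldots,J_\tau)$ of unit vectors $J_j\in V_j$ (just the empty tuple, if $\tau=0$). We call the subspaces
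\[V_0\oplus\rr J_1\oplus\ldots\oplus\rr J_\tau\qquad(J\in\torus)\]
the \emph{$T$-slices}; they cover $V$. For $\beta\in\rr^\tau$ and $K=\{k_1<\ldots<k_p\}\subseteq\{1,\ldots,\tau\}$, set
\[\beta J:=\sum_j\beta_jJ_j\,,\qquad J_K:=J_{k_1}\cdots J_{k_p}\,,\qquad\beta_K:=\beta_{k_1}\cdots\beta_{k_p}\,,\qquad x^K:=x^{k_1}\cdots x^{k_p}\,.\]
Empty products equal $1$.

\begin{assumption}
Let $D\subseteq V_0\times\rr^\tau$ be open and invariant under each sign change $\beta_j\mapsto-\beta_j$. Our functions are defined on the open set
\[\Omega:=\{\alpha+\beta J:(\alpha,\beta)\in D,\ J\in\torus\}=\{x\in V:(x^0,\Vert x^1\Vert,\ldots,\Vert x^\tau\Vert)\in D\}\,.\]
\end{assumption}

\begin{definition}
A \emph{$T$-stem} is a family of functions $F_K:D\to A$, for $K\subseteq\{1,\ldots,\tau\}$, such that $F_K$ is odd in $\beta_j$ for $j\in K$ and even in $\beta_j$ for $j\notin K$. A function $f:\Omega\to A$ is a \emph{$T$-function} if, for some $T$-stem,
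\[f(\alpha+\beta J)=\sum_KJ_KF_K(\alpha,\beta)\qquad\text{for all }(\alpha,\beta)\in D,\ J\in\torus\,.\]
A function is \emph{$T$-regular} if, for every $T$-slice $W$, its restriction to $\Omega\cap W$ is $\mathscr{C}^1$ and is annihilated by $\debar_W$. A $T$-regular $T$-function is called \emph{strongly $T$-regular}.
\end{definition}

The stem of a $T$-function is unique. Indeed, separating parities, we find for any $J\in\torus$ that
\begin{equation}\label{eq:stem}
F_K(\alpha,\beta)=2^{-\tau}J_K^{-1}\sum_{\varepsilon\in\{\pm1\}^\tau}\varepsilon_K\,f\Big(\alpha+\sum_j\varepsilon_j\beta_jJ_j\Big)\,,\qquad\varepsilon_K:=\prod_{j\in K}\varepsilon_j\,.
\end{equation}

\begin{definition}
If $f$ is a $T$-function with $\mathscr{C}^2$ stem, then $\Delta_Tf$ is the $T$-function whose stem is obtained by applying to each $F_K$ the Laplacian in the variables $(\alpha,\beta)$.
\end{definition}

Since the factors $J_K$ are constants, this simply says that
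\begin{equation}\label{eq:slicelaplacian}
\Delta_Tf=\Delta_Wf\quad\text{on }\Omega\cap W\text{, for every $T$-slice }W\,.
\end{equation}

For $0\leq h\leq\tau$, the same definitions apply to the list $T_h=(t_h,\ldots,t_\tau)$ and to the same set $\Omega$. The blocks of $T_h$ are $V_0\oplus\ldots\oplus V_h$ and $V_{h+1},\ldots,V_\tau$, and we keep the labels $h+1,\ldots,\tau$ for the latter. Thus the $T_h$-slices are the subspaces
\[V_0\oplus\ldots\oplus V_h\oplus\rr J_{h+1}\oplus\ldots\oplus\rr J_\tau\,.\]
The only $T_\tau$-slice is $V$, so $T_\tau$-regular means monogenic.


\section{A normal form for $T$-functions}\label{sec:normalform}

Set $s_j:=\Vert x^j\Vert^2$ and $Q:=\{(\alpha,\beta_1^2,\ldots,\beta_\tau^2):(\alpha,\beta)\in D\}$, a relatively open subset of $V_0\times[0,+\infty)^\tau$. We call a function on $Q$ \emph{analytic} if, near each point of $Q$, it is the restriction of a real analytic function. Since the interior of $Q$ is dense in $Q$, its partial derivatives are then well defined and analytic.

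\begin{definition}
Let $\E$ be the space of the real analytic functions on $\Omega$ that have the form
\begin{equation}\label{eq:normalform}
f(x)=\sum_{K\subseteq\{1,\ldots,\tau\}}x^K\,G_K(x^0,s_1,\ldots,s_\tau)\,,\qquad G_K:Q\to A\text{ analytic.}
\end{equation}
\end{definition}

The whole multi-step process takes place inside this one space.

\begin{proposition}\label{prop:normalform}
Let $0\leq h\leq\tau$.
\begin{enumerate}
\item Every strongly $T$-regular function belongs to $\E$.
\item Every element of $\E$ is a $T_h$-function with real analytic stem.
\item The operator $\Delta_{T_h}$ maps $\E$ into $\E$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. Let $f$ be strongly $T$-regular. On each $T$-slice $W$ we have $\Delta_Wf=\partial_W\debar_Wf=0$ in the sense of distributions, so $f$ is real analytic there by Weyl's lemma. By~\eqref{eq:stem}, each $F_K$ is real analytic. Consider a point of $D$. If $\beta_j=0$ at this point, the Taylor series of $F_K$ contains only odd powers of $\beta_j$ when $j\in K$, and only even powers when $j\notin K$. If $\beta_j\neq0$, then $\beta_j$ is locally a nonvanishing analytic function of $\beta_j^2$. In either case $F_K/\beta_K$, which is even in every $\beta_j$, extends near the point as an analytic function of $\alpha,\beta_1^2,\ldots,\beta_\tau^2$. These local extensions agree by continuity, so $F_K=\beta_KG_K(\alpha,\beta_1^2,\ldots,\beta_\tau^2)$ with $G_K$ analytic on $Q$. As $x^K=\beta_KJ_K$ at $x=\alpha+\beta J$, this is~\eqref{eq:normalform}.

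2. Split $K=L\cup H$, with $L\subseteq\{1,\ldots,h\}$ and $H\subseteq\{h+1,\ldots,\tau\}$. Then $x^K=(-1)^{|L||H|}x^Hx^L$. Substituting $x^j=\beta_jJ_j$ for $j>h$ in~\eqref{eq:normalform}, we get
\[f=\sum_HJ_H\Big(\beta_H\sum_L(-1)^{|L||H|}\,x^L\,G_{L\cup H}(x^0,s_1,\ldots,s_h,\beta_{h+1}^2,\ldots,\beta_\tau^2)\Big)\,.\]
The expressions in parentheses form a real analytic $T_h$-stem.

3. If $y$ ranges over a Euclidean space of dimension $d$, if $s=\Vert y\Vert^2$ and if $\ell$ is a linear map, then the chain rule gives
\[\Delta\big(\phi(s)\big)=4s\phi''+2d\phi'\,,\qquad\Delta\big(\ell(y)\phi(s)\big)=\ell(y)\big(4s\phi''+2d\phi'+4\phi'\big)\,.\]
On a $T_h$-slice, $x^j$ ranges over a space of dimension $d_j$, where $d_j:=m_j$ for $j\leq h$ and $d_j:=1$ for $j>h$. Moreover, $x^K$ is linear in $x^j$ if $j\in K$ and independent of $x^j$ otherwise. By~\eqref{eq:slicelaplacian},
\begin{equation}\label{eq:laplacian}
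\Delta_{T_h}(x^KG)=x^K\Big(\Delta_{V_0}+\sum_{j=1}^\tau\big(4s_j\partial_{s_j}^2+2d_j\partial_{s_j}\big)+4\sum_{j\in K}\partial_{s_j}\Big)G\,,
\end{equation}
and the right-hand side belongs to $\E$.
\end{proof}


\section{The Fueter-Sce phenomenon}\label{sec:FueterSce}

The next lemma is the core of the proof. It assumes no symmetry other than parity.

\begin{lemma}\label{lem:key}
Let $W=X\oplus Y$ be an orthogonal sum of subspaces of $V$, with $1\in X$ and $Y\neq\{0\}$, and write its points as $w+y$. Let $a,b$ be smooth functions, even in $y$, on an open subset of $W$ that is invariant under $w+y\mapsto w-y$. If $n\in\nn$ and $g:=a+yb$ satisfies
\[\debar_Wg=-2n\,b\,,\]
then $\debar_W\Delta_W^ng=0$.
\end{lemma}

\begin{proof}
There is nothing to prove for $n=0$, so let $n\geq1$ and write $\Delta:=\Delta_W$. Applying $\partial_W=\partial_X-\dirac_Y$ to the hypothesis, we get
\[\Delta a+\Delta(yb)=-2n\,\partial_Xb+2n\,\dirac_Yb\,.\]
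On each side, the first term is even in $y$ and the second is odd. Therefore $\Delta(yb)=2n\,\dirac_Yb$, and so
\begin{equation}\label{eq:first}
\Delta^n(yb)=2n\,\Delta^{n-1}\dirac_Yb\,.
\end{equation}
The Leibniz rule gives $\Delta(y\phi)=y\,\Delta\phi+2\,\dirac_Y\phi$ for every smooth $\phi$. Using it $n$ times, along with the fact that $\Delta$ commutes with $\dirac_Y$, we get
\begin{equation}\label{eq:second}
\Delta^n(yb)=y\,\Delta^nb+2n\,\Delta^{n-1}\dirac_Yb\,.
\end{equation}
By~\eqref{eq:first} and~\eqref{eq:second}, $y\,\Delta^nb=0$. Every $y\neq0$ is invertible, so $\Delta^nb=0$ where $y\neq0$, hence everywhere by continuity. Thus $\debar_W\Delta^ng=\Delta^n\debar_Wg=-2n\,\Delta^nb=0$.
\end{proof}

We can now perform one step of the process.

\begin{theorem}\label{thm:onestep}
Let $1\leq h\leq\tau$ and suppose that $m_h=2n+1$. If $g\in\E$ is $T_{h-1}$-regular, then $\Delta_{T_h}^ng$ is $T_h$-regular.
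\end{theorem}

\begin{proof}
Any $T_h$-slice can be written as $W=X\oplus V_h$, where
\[X=V_0\oplus\ldots\oplus V_{h-1}\oplus\rr J_{h+1}\oplus\ldots\oplus\rr J_\tau\,.\]
Write the points of $W$ as $w+y$, with $w\in X$ and $y=x^h\in V_h$, and set $s:=\Vert y\Vert^2$. In~\eqref{eq:normalform}, move the factor $y$ to the left of each product $x^K$ that contains it; this only affects signs. We obtain
\[g=a(w,s)+y\,b(w,s)\quad\text{on }\Omega\cap W\,,\]
with $a,b$ analytic. For any subspace $Y\subseteq V_h$ with orthonormal basis $(u_i)$, we have $\partial_{y_i}g=2y_i\,\partial_sa+2y_i\,y\,\partial_sb+u_ib$. Since $y^2=-s$ and $u_i^2=-1$, it follows that
\begin{equation}\label{eq:dimension}
\debar_{X\oplus Y}\,g=\debar_Xg+2y\,\partial_sa-2s\,\partial_sb-(\dim Y)\,b\quad\text{on }\Omega\cap(X\oplus Y)\,.
\end{equation}
Given a point $w+y\in\Omega\cap W$, choose a line $Y\subseteq V_h$ containing $y$. Then $X\oplus Y$ is a $T_{h-1}$-slice, so the right-hand side of~\eqref{eq:dimension} vanishes at that point when $\dim Y$ is taken to be $1$. Now~\eqref{eq:dimension} for $Y=V_h$ gives
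\[\debar_Wg=-(m_h-1)\,b=-2n\,b\,.\]
By Lemma~\ref{lem:key}, $\debar_W\Delta_W^ng=0$. By~\eqref{eq:slicelaplacian}, $\Delta_W^ng$ is the restriction of $\Delta_{T_h}^ng$ to $\Omega\cap W$. As $W$ was an arbitrary $T_h$-slice, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of Corollary~\ref{cor:monogenic}]
Set $g_0:=f$ and $g_h:=\Delta_{T_h}^{n_h}g_{h-1}$ for $h=1,\ldots,\sigma$. By Proposition~\ref{prop:normalform}, every $g_h$ is well defined and belongs to $\E$. In particular, $g_\sigma$ is both a $T$-function and a $T_\sigma$-function, with real analytic stems. Since $g_0$ is $T_0$-regular, Theorem~\ref{thm:onestep} shows successively that each $g_h$ is $T_h$-regular. Hence $g_\sigma$ is strongly $T_\sigma$-regular. The corollary is the case $\sigma=\tau$.
\end{proof}

Let us follow the proof on a polynomial studied in~\cite{manifold}, where it is denoted by $\mathcal{T}_{(3,2)}$.

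\begin{example}\label{ex:(0,3,6)}
Take $A=C\ell(0,6)$, $V=\rr^7$ and $T=(0,3,6)$, so that $n_1=n_2=1$. The strongly $T$-regular polynomial in question has the normal form
\[f=\tfrac15x_0^5-x_0^3(s_1+s_2)+3x_0s_1s_2+x^1\big(x_0^4-x_0^2(s_1+3s_2)+s_1s_2\big)+x^1x^2\,(2x_0s_1-2x_0^3)\,.\]
In the first step, $y=x^1$ and $b=x_0^4-x_0^2(s_1+3s_2)+s_1s_2+x^2(2x_0s_1-2x_0^3)$. Formula~\eqref{eq:laplacian} confirms that $\Delta_{T_1}b=0$ and gives
\[\Delta_{T_1}f=-4x_0^3+12x_0s_2+x^1(4s_2-4x_0^2)+8x_0\,x^1x^2\,.\]
In the second step, $y=x^2$ and $b=-8x_0x^1$, which is harmonic. The second Fueter transform is the monogenic function $\Delta_{T_2}\Delta_{T_1}f=48x_0+16x^1$.
\end{example}


\section{An explicit form of the Fueter transforms}\label{sec:explicit}

Although the proof needed no expression for the Fueter transforms, formula~\eqref{eq:laplacian} readily provides one. By~\eqref{eq:stem}, the coefficients $G_K$ in~\eqref{eq:normalform} are unique. We may therefore define $\delta_j:\E\to\E$ by applying $\partial_{s_j}$ to each of them. For a multi-index $k=(k_1,\ldots,k_\sigma)$, set $\delta^k:=\delta_1^{k_1}\cdots\delta_\sigma^{k_\sigma}$.

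\begin{proposition}\label{prop:explicit}
Under the hypotheses of Theorem~\ref{thm:main}, let $\mathbf{n}:=(n_1,\ldots,n_\sigma)$ and $\nu:=n_1+\ldots+n_\sigma$. Then
\[\Delta_{T_\sigma}^{n_\sigma}\cdots\Delta_{T_1}^{n_1}f=4^\nu\,n_1!\cdots n_\sigma!\;\delta^{\mathbf{n}}f=\frac{n_1!\cdots n_\sigma!}{\nu!}\,\Delta_{T_\sigma}^\nu f\,.\]
\end{proposition}

\begin{proof}
For $h\leq\sigma$, formula~\eqref{eq:laplacian} gives the following identities on $\E$:
\[\Delta_{T_h}=\Delta_T+4\sum_{j\leq h}n_j\delta_j\,,\qquad\delta^k\Delta_T=\Delta_T\delta^k+4\sum_{j\leq\sigma}k_j\delta_j\delta^k\,.\]
Since $\Delta_Tf=0$, whenever $k_j=0$ for all $j>h$ we get
\[\Delta_{T_h}\delta^kf=4\sum_{j\leq h}(n_j-k_j)\,\delta_j\delta^kf\,.\]
If $k_j=n_j$ for all $j<h$, only the term $j=h$ remains, and the first equality follows. Now take $h=\sigma$ and iterate $\nu$ times, starting from $k=0$. Each application raises one entry of $k$ by one, and no $k_j$ can go beyond $n_j$. There are $\nu!/(n_1!\cdots n_\sigma!)$ ways to reach $\mathbf{n}$, each with weight $4^\nu n_1!\cdots n_\sigma!$. Thus $\Delta_{T_\sigma}^\nu f=4^\nu\nu!\,\delta^{\mathbf{n}}f$.
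\end{proof}

In Example~\ref{ex:(0,3,6)}, the two transforms are indeed $4\,\delta_1f$ and $16\,\delta_1\delta_2f$. For $\sigma=1$, the first equality in Proposition~\ref{prop:explicit} is a known formula written in the variable $s_1$; see~\cite{pqs,xs} and~\cite[\S6]{manifold}.


\section{Concluding remarks}\label{sec:conclusions}

The proof shows where the exponent in the Fueter-Sce theorem comes from. Passing from a line to a block of dimension $m$ adds the term $-(m-1)b$ to the Cauchy-Riemann equation, while commuting $\Delta^n$ with $y$ produces the factor $2n$. The two effects cancel when $m-1=2n$.

For $\sigma=\tau$, Proposition~\ref{prop:explicit} identifies the $\tau$-th Fueter transform with a constant multiple of $\Delta_V^\nu f$. On strongly $T$-regular functions over associative algebras, the maps considered in~\cite{manifold} and in~\cite{trees} therefore agree up to a multinomial coefficient. In particular, Theorem~\ref{thm:main} also yields Perotti's general Fueter theorem for these functions.

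We have not addressed blocks of even dimension, which are the subject of a conjecture in~\cite[\S8]{manifold}.


\end{document}
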